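\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{frontmatter}
\title{Exact low field hysteresis of a flexible domain wall: a universal correction to the Rayleigh law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rayleigh law is commonly attributed to the motion of domain walls in a random potential. We determine exactly the disorder averaged response of a demagnetized elastic wall in a smooth Gaussian potential, to second order in the field and for any field history. The proof holds for every dimension, finite size, stiffness and disorder strength. The Rayleigh exponents are correct, but the law itself is not. The second order term is a universal functional of the history, generated by cusp points of the energy landscape. If the initial curve is $M=aH+bH|H|$, the area of a small loop is $9bH_m^3/(6+2\ln2)\simeq1.218\,bH_m^3$ instead of $4bH_m^3/3$. We give exact microscopic expressions for $a$ and $b$, and show that the loss comes from a fraction of the samples proportional to $H_m^{5/3}$.
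\end{abstract}
\end{frontmatter}

\section{Introduction}

Since 1887 the response of a demagnetized ferromagnet to a weak field has been summarized by two constants \cite{RAY}. The initial curve is $M=aH+bH|H|$, and a cycle of amplitude $H_m$ consists of the parabolas $M=(a+bH_m)H\pm b(H_m^2-H^2)/2$. The same coefficient thus fixes the curvature of the initial curve, the remanence $M_r=bH_m^2/2$ and the loss $W=4bH_m^3/3$.

The standard explanation is N\'eel's model of a rigid wall in a random force field \cite{NEE}, later developed in Refs.~\cite{PFE,KRO}. For a Brownian force the rigid wall is equivalent to a Preisach model \cite{BER}. The law is known to fail after thermal demagnetization \cite{MOL}, and polynomial extensions of it have been proposed \cite{LAN}. Zapperi, Magni and Durin \cite{ZMD} raised the question for two systems with many degrees of freedom. One is the random-field Ising model, whose demagnetization has been solved on the chain \cite{DAN} and on the Bethe lattice \cite{COL}. The other is a flexible wall among smooth pinning centers, for which they supported the Rayleigh law with scaling arguments and with simulations of a finite wall averaged over the disorder. To our knowledge, no exact low field law has been obtained for the flexible wall.

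Here we derive such a law and find that it differs from Rayleigh's. We use several existing ideas: the no-passing rule and return point memory \cite{MID,SET}, the Kac--Rice count of pinned configurations \cite{FYO}, the onset of bistability in strong pinning theory \cite{LAB,BLA}, and the description of soft modes by a random quartic potential \cite{ILI,GUR}. The new steps are a static characterization of the demagnetized state, a controlled reduction of its nonlinear response to that of a cubic force, and the evaluation of this response.

\section{Models}

We describe the wall by its heights $u=(u_1,\dots,u_N)$ over a finite set of sites, with energy
\begin{equation}
E=\frac12\sum_{i<j}\gamma_{ij}(u_i-u_j)^2+\sum_i\Big[\frac k2u_i^2+V_i(u_i)-Hu_i\Big].
\end{equation}
The stiffnesses $\gamma_{ij}=\gamma_{ji}\ge0$ are arbitrary, provided the positive ones connect all sites. This covers grids of any dimension, long range elastic kernels and the rigid wall $N=1$. The restoring force $k>0$ stands for the demagnetizing field and may be arbitrarily small. The magnetization is $m(u)=N^{-1}\sum_iu_i$, and $M=\av m$ is its disorder average.

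The forces $f_i=V_i'$ are independent copies of a centered stationary Gaussian process. We assume that its spectral density $S(p)$ is positive almost everywhere and has all moments finite. Both random-bond and random-field disorder are allowed. The pinning centers of Ref.~\cite{ZMD}, of width $\xi_p$, give $S\propto p^2e^{-p^2\xi_p^2/2}$ in the dense limit. Our model differs from the one simulated there by this limit and by the term $k$.

An equilibrium at field $H$ is a solution of $\Phi(u)=H\one$, where $\one=(1,\dots,1)$ and
\begin{equation}
\Phi_i(u)=(Lu)_i+f_i(u_i),\qquad (Lu)_i=\sum_j\gamma_{ij}(u_i-u_j)+ku_i .
\end{equation}
It is \emph{stable} if the Hessian $A=L+\mathrm{diag}\,f_i'(u_i)$ is positive definite, and \emph{marginal} if its lowest eigenvalue is zero. By the Perron--Frobenius theorem the lowest eigenvalue is simple and has a positive eigenvector.

Almost surely $f$ belongs to the Banach space $\mathcal X$ of $N$-tuples of $C^4$ functions whose derivatives of order $0\le l\le4$ are $o(|z|)$, with norm $\max_{i,l}\sup_z|f_i^{(l)}(z)|/(1+|z|)$. Convergence of the disorder will refer to this norm. We need three elementary facts.
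\begin{itemize}
\item[(i)] Finitely many values and derivatives of $f_i$, at distinct points, form a nondegenerate Gaussian vector. This holds because $S>0$ almost everywhere.
\item[(ii)] Every nonempty open subset of $\mathcal X$ has positive probability. Indeed, the support of a centered Gaussian measure is the closure of its Cameron--Martin space \cite{BOG}. Smooth functions of compact support are dense in $\mathcal X$, and we approximate them in that space by restricting their Fourier transforms to $\{S>\delta\}$.
\item[(iii)] We have $|f_i(z)|\le B+k|z|/2$, where $B$ has all moments and is locally bounded on $\mathcal X$. Considering the highest and lowest sites, we see that equilibria obey $|u_i|\le2(B+|H|)/k$, and that all their components tend to $\pm\infty$ as $H\to\pm\infty$.
\end{itemize}

Inequalities between vectors are meant componentwise. Since $\gamma_{ij}\ge0$,
\begin{equation}
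u\le v\ \text{ and }\ u_i=v_i\quad\Longrightarrow\quad\Phi_i(u)\ge\Phi_i(v).
\label{eq:touch}
\end{equation}
The wall obeys $\dot u=H\one-\Phi(u)$ and comes to rest after each change of the field. By the no-passing rule \cite{MID}, raising the field to $H$ takes an equilibrium $u$ to
\begin{equation}
U_Hu=\text{the least }v\ge u\text{ with }\Phi(v)\ge H\one .
\end{equation}
By Eq.~(\ref{eq:touch}) the admissible $v$ are closed under minima, and the least one is an equilibrium at $H$. If the field has strictly increased, then $U_Hu>u$ in every component. In that case $U_Hu$ is stable or marginal, since otherwise it could be lowered along the lowest eigenvector. Lowering the field gives in the same way $D_Hu$, the greatest $v\le u$ with $\Phi(v)\le H\one$. Both maps are nondecreasing in $u$ and $H$.

To demagnetize the wall we start from any equilibrium, apply fields of alternating sign and decreasing amplitude, and end at $H=0$. \emph{Perfect demagnetization} is the limit in which the first amplitude diverges and the largest decrement, including the last step to zero, vanishes.

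\section{Cusp effects in domain wall hysteresis}
\label{sec:law}

A history is a sequence $h=(h_1,\dots,h_n)$ in $[-1,1]$. We write $M[th]$ for the mean magnetization after the field has visited $th_1,\dots,th_n$, starting from the demagnetized state. For $w>0$, set $x_0(w)=0$ and let $x_j(w)$ be the point of $[h_j-w,h_j+w]$ closest to $x_{j-1}(w)$. This is the usual play operator of hysteresis theory. Define an odd function $\psi$ on $[-1,1]$ by
\begin{equation}
\psi(\sin3\theta)=3\sin\theta\cos^3\theta,\qquad|\theta|\le\pi/6,
\end{equation}
so that $\psi'(\sin3\theta)=\cos\theta$ and $\psi(1)=9\sqrt3/16$.

\medskip\noindent\textbf{Theorem.} \emph{Almost surely, perfect demagnetization leads to a stable state that depends only on the disorder. There are constants $0<a,\kappa<\infty$ such that, as $t\to0^+$,}
\begin{equation}
M[th]=a\,th_n+\kappa\,t^2I[h]+o(t^2),
\label{eq:law}
\end{equation}
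\emph{uniformly in $h$ for each $n$, where}
\begin{equation}
I[h]=2\sqrt3\int_0^\infty dw\,\Big[h_n-w\,\psi\Big(\frac{h_n-x_n(w)}{w}\Big)\Big].
\label{eq:I}
\end{equation}
\emph{The probability that the loop of amplitude $t$ has nonzero area is asymptotic to a positive constant times $t^{5/3}$.}
\medskip

The microstructure enters only through $a$ and $\kappa$, which are given in Eq.~(\ref{eq:ak}). The first is the mean susceptibility of the demagnetized state. The second is the density of the cusp points, where a pair of metastable states is born, that demagnetization can reach. If $\psi(s)$ were equal to $s$, Eq.~(\ref{eq:law}) would be the Rayleigh law.

For the initial curve, $h=(1)$, we have $1-x_1=\min(1,w)$. Two integrations by parts give
\begin{align}
\frac{I}{2\sqrt3}&=1-\frac{\psi(1)}2+\int_0^1\frac{s-\psi(s)}{s^3}\,ds\nonumber\\
&=\frac{\psi'(1)}2+\frac12\int_0^{\pi/6}\frac{\sin\theta}{\sin3\theta}\,d\theta
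=\frac{\sqrt3}4+\frac{\ln2}{4\sqrt3}.
\end{align}
Hence $M=aH+bH|H|+o(H^2)$ with
\begin{equation}
b=\tfrac12(3+\ln2)\,\kappa .
\end{equation}

On the ascending branch of a loop, $h=(1,-1,s)$, we have $s-x_3=\min\{w,\,s+(1-w)_+\}$. For $w<1$ this equals $w$ on an interval of $s$ of length $2(1-w)$. Otherwise it sweeps a symmetric interval, over which $\psi$ integrates to zero. The descending branch is the mirror image, so to leading order
\[
W=4\sqrt3\,\psi(1)\,\kappa H_m^3\int_0^12w(1-w)\,dw=\frac94\kappa H_m^3 .
\]
Eliminating $\kappa$, we obtain
\begin{equation}
\lim_{H_m\to0}\frac{W}{bH_m^3}=\frac{9}{6+2\ln2}=1.218\ldots
\label{eq:ratio}
\end{equation}

The remanence corresponds to $h=(1,0)$, for which $x_2=\min\{w,(1-w)_+\}$. Substituting $s=1/w-1$ and integrating by parts, we find
\begin{equation}
\frac{M_r}{\kappa H_m^2}\to\sqrt3\int_0^1\frac{\psi'(s)\,ds}{(1+s)^2}
=\frac4{\sqrt3}-\frac54-\frac13\ln\Big(1+\frac{\sqrt3}2\Big).
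\end{equation}
Thus $M_r\simeq0.461\,bH_m^2$. Moreover $W/(M_rH_m)\simeq2.64$, whereas any loop made of two parabolas gives $8/3$.

The next two sections prove the theorem.

\section{The demagnetized state of a flexible wall}

\subsection{Reduction to one coordinate}

Let $u$ be a stable or marginal equilibrium. Let $K$ be one plus the maximum of $|f_i^{(l)}(z)|$ over $i$, $1\le l\le4$ and $|z-u_i|\le1$. From now on $C$ denotes a quantity of the form $cK^p$, where $c$ and $p$ depend only on $L$ and $S$ and may change from line to line.

There is a vector $y>0$ with
\begin{equation}
Ay=\lambda\one,\qquad m(y)=1,\qquad\lambda\ge0 .
\label{eq:y}
\end{equation}
It is proportional to $A^{-1}\one$ if $u$ is stable, and to the null vector if $u$ is marginal. Equation~(\ref{eq:y}) implies $\gamma_{ij}y_j\le A_{ii}y_i$, so connectedness gives $1/C\le y_i\le N$. For any vector $\eta$,
\begin{equation}
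\eta\cdot A\eta=\lambda\sum_i\frac{\eta_i^2}{y_i}+\sum_{i<j}\gamma_{ij}y_iy_j\Big(\frac{\eta_i}{y_i}-\frac{\eta_j}{y_j}\Big)^2 .
\end{equation}
If $\eta\ne0$ is orthogonal to $\one$, the ratios $\eta_i/y_i$ take both signs, and the second sum is at least $|\eta|^2/C$. The restriction $A_\perp$ of the Hessian form to $\one^\perp$ therefore has an inverse bounded by $C$.

We apply the implicit function theorem to the component of $\Phi$ orthogonal to $\one$, at fixed $m$. It gives a radius $r=1/C$ and a curve $u(z)$, $|z|\le r$, such that
\begin{equation}
u(0)=u,\qquad m(u(z))=m(u)+z,\qquad\Phi(u(z))=F(z)\one .
\end{equation}
The curve contains every equilibrium within distance $r$ of $u$. The first four derivatives of $u(z)$ and $F(z)$ are bounded by $C$. Since $u'(0)=y$, we may take $r$ such that $u'(z)>0$ throughout. We write
\begin{equation}
F(z)=F(0)+\lambda z+gz^2+qz^3+O(Cz^4).
\label{eq:F}
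\end{equation}
Differentiating $\Phi(u(z))=F(z)\one$ and taking the scalar product with $y$ gives
\begin{align}
N\lambda&=y\cdot Ay,\qquad 2Ng=\sum_if_i''(u_i)y_i^3,\nonumber\\
6Nq&=\sum_if_i'''(u_i)y_i^4-3u''(0)\cdot Au''(0).
\label{eq:coef}
\end{align}
The Schur complement formula gives $\det A=\lambda\det A_\perp$.

On this curve the wall moves exactly like a particle with force $H-F(z)$. Suppose that $F<H$ on $[z_0,z_1)$. Then
\begin{equation}
U_Hu(z_0)\ge u(z_1),\quad\text{with equality if }F(z_1)=H .
\label{eq:sweep}
\end{equation}
Indeed, let $z$ be the largest point of $[z_0,z_1]$ with $u(z)\le U_Hu(z_0)$. If $z<z_1$, the two configurations touch at some site, and Eq.~(\ref{eq:touch}) gives the contradiction $F(z)\ge H$. The case of equality follows from the definition of $U_H$. The mirror statement holds for $D_H$.

\subsection{Existence and uniqueness}
\label{sec:unique}

Call a field \emph{critical} if it has a marginal equilibrium. The critical fields form a closed set by (iii). They have measure zero by Sard's theorem, since countably many curves cover the marginal equilibria and $F'=0$ at each such point.

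The state $U_Hu$ is continuous in $(f,u,H)$ wherever $\Phi(u)<H\one$ and $H$ is not critical. To see this, note that $v=U_Hu$ is stable and $v>u$. It therefore continues to a nearby equilibrium of the perturbed problem, which bounds the perturbed $U_Hu$ from above. Any limit point of the latter is an equilibrium at $H$ between $u$ and $v$, and so equals $v$. The same holds for $D_H$.

We call an equilibrium $u$ at zero field \emph{demagnetized} if every pulse is undone by every stronger opposite pulse:
\begin{equation}
U_sD_{-t}u\ \ge\ u\ \ge\ D_{-s}U_tu\qquad\text{for all }0<t<s .
\label{eq:dem}
\end{equation}
By monotonicity it is enough to check this when $\pm s$ and $\pm t$ are not critical. Continuity then shows that Eq.~(\ref{eq:dem}) is preserved under limits of $(f,u)$.

Every limit point of the final states in perfect demagnetization satisfies Eq.~(\ref{eq:dem}). Given $t<s$, a fine enough sequence contains consecutive turning fields $-t_1$ and $t_2$ with $t<t_2<t_1<s$. Let $v_1$ and $v_2=U_{t_2}v_1$ be the corresponding states. All later fields lie between these two, so the final state $u$ obeys $v_1\le u\le v_2$. Hence $D_{-t}u\ge v_1$ and $U_sD_{-t}u\ge v_2\ge u$. The other inequality is symmetric, and both pass to the limit at noncritical fields. In view of (iii), a demagnetized state thus exists for every $f\in\mathcal X$.

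Call $f$ \emph{generic} if there is no $t>0$ such that $t$ and $-t$ are both critical. We claim that for generic $f$ any two demagnetized states $u$ and $\tilde u$ have the same tips
\[
u_t^+=U_tu,\qquad u_t^-=D_{-t}u\qquad(t>0).
\]
For $t<s$, Eq.~(\ref{eq:dem}) gives $u_s^+=U_su_t^\pm$ and $u_s^-=D_{-s}u_t^\pm$. So if one tip agrees at $t$, both agree at all $s>t$. They agree for large $t$, because by (iii) every equilibrium at field $t$ then lies above both $u$ and $\tilde u$. Suppose the infimum $t_*$ of the amplitudes of agreement is positive. One of $\pm t_*$, say $t_*$, is not critical. On an interval around it, $u_t^+$ and $\tilde u_t^+$ are continuous branches of stable equilibria. The set where they coincide is closed, open and nonempty, so it extends below $t_*$. This contradiction proves the claim.

Consequently, \emph{if $f$ is generic and $u$ is a demagnetized state with $u_t^\pm\to u$ as $t\to0$, then $u$ is the only demagnetized state.}

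The condition $u_t^\pm\to u$ holds whenever $H=0$ is not critical. In that case $u_t^-$ increases to a stable equilibrium $v\le u$ as $t\to0$. Equation~(\ref{eq:dem}) gives $u\le U_sv$, and Eq.~(\ref{eq:sweep}) gives $U_sv\to v$ as $s\to0$. Hence $u=v$ is stable and both tips converge to it.

\subsection{Almost every disorder is generic}
\label{sec:generic}

We need genericity both for the original law of $f$ and for the law conditioned on arbitrary values of $f_i^{(l)}(u_i)$, $l\le3$, at a fixed $u$ with $\Phi(u)=0$. In either case consider the countable family of covariance functions $e=\mathrm{Cov}(f,f_i(z))$, with $z$ rational. For each nonzero $e$ we can write $f=\tilde f+\tau e$, where $\tau$ is a nondegenerate Gaussian variable independent of $\tilde f$.

Suppose that $v$ and $v'$ are marginal equilibria at $-t$ and $t$, with $t>0$. Let $\phi,\phi'>0$ be their null vectors, each with unit sum, and put
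\[
\beta(e)=\sum_i\big[\phi_ie_i(v_i)+\phi'_ie_i(v'_i)\big].
\]
This linear form has positive coefficients. In the conditioned case it involves a point $v_i'\ne u_i$, since $\Phi(v')\neq\Phi(u)$. By (i), any fixed form of this kind has positive variance. Hence $\beta(e)\ne0$ for some $e$ in the family.

Now fix $e$ and $\tilde f$, and consider the $2N$ equations $\Phi(v)=-t\one$, $\Phi(v')=t\one$ in the $2N+2$ unknowns $(v,v',t,\tau)$. Projecting their linearization on $\phi$ and $\phi'$ gives
\[
\sum_i\phi_ie_i(v_i)\,d\tau=-dt,\qquad\sum_i\phi_i'e_i(v_i')\,d\tau=dt .
\]
At a marginal pair with $\beta(e)\ne0$ these relations are independent and force $d\tau=0$. The solutions therefore form a smooth surface near the pair, and the pair is a critical point of $\tau$ on that surface. By Sard's theorem the corresponding values of $\tau$ have measure zero. Summing over $e$, we conclude that $f$ is almost surely generic.

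For the original law, the same argument with the single system $\Phi(v)=0$ shows that $H=0$ is almost surely not critical. This proves the first assertion of the theorem.

\subsection{Constraints on the effective force}

If a point $u(z_0)$ of one of our curves is demagnetized, then
\begin{equation}
F(z)\ge-\max_{[z_0,z]}F\quad(z>z_0),\qquad F(z)\le-\min_{[z,z_0]}F\quad(z<z_0).
\label{eq:flat}
\end{equation}
For suppose that $z>z_0$ and $\max_{[z_0,z]}F<t<s<-F(z)$. Equation~(\ref{eq:sweep}) gives $U_tu(z_0)\ge u(z)$, and then $D_{-s}U_tu(z_0)\ge u(z)$, contradicting Eq.~(\ref{eq:dem}). The second inequality is symmetric.

It follows that a stable demagnetized state obeys
\begin{equation}
g^2\le C\lambda .
\label{eq:g}
\end{equation}
Take $g<0$, the other sign being symmetric. On an interval $0\le z\le|g|/C$, contained in $[0,r]$, we have $F\le\lambda z-|g|z^2/2\le\lambda^2/(2|g|)$. If this interval contained $z=3\lambda/|g|$, we would have $F(z)\le-3\lambda^2/(2|g|)$, contradicting Eq.~(\ref{eq:flat}). Thus $3\lambda/|g|>|g|/C$.

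\section{Disorder average}

\subsection{Distribution of the demagnetized state}

We use the weighted Kac--Rice formula \cite[Ch.~6]{AW}. If a Gaussian field $\Phi:\mathbb R^N\to\mathbb R^N$ has $C^2$ paths, and $\Phi(u)$ has a uniformly bounded density $p_u$, then for weights $G\ge0$
\[
\Big\langle\sum_{\Phi(u)=0}G(u,f)\Big\rangle=\int du\,p_u(0)\,\big\langle|\det A|\,G(u,f)\,\big|\,\Phi(u)=0\big\rangle .
\]
Both sides are measures, so the formula extends from bounded continuous weights to measurable ones. We include in the weight the indicator $\Theta$ that $u$ is demagnetized. Almost surely the sum then has exactly one term, and it is stable.

Set $\alpha_{il}=f_i^{(l)}(u_i)$. Gaussian regression gives
\[
f_i(u_i+z)=f_i^\perp(z)+\sum_{l=0}^3\alpha_{il}\,\varphi_l(z),
\]
where the $\varphi_l$ are fixed functions, bounded with all their derivatives. The residual $f^\perp$ is independent of $\alpha$, and $\alpha$ has a nondegenerate Gaussian density $\Pi$. The condition $\Phi(u)=0$ sets $\alpha_{i0}=-(Lu)_i$.

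We replace $(\alpha_{11},\alpha_{12},\alpha_{13})$ by $(\lambda,g,q)$, and denote by $\omega$ the remaining variables, including $u$ and $f^\perp$. The measure $d\omega$ is Lebesgue measure times the law of $f^\perp$. Stability requires that $A$ with site 1 deleted be positive definite, and we restrict $\omega$ accordingly. The state is then stable precisely when $\alpha_{11}$ exceeds the value at which $\lambda=0$. By Eqs.~(\ref{eq:y}) and (\ref{eq:coef}) the change of variables is triangular, with diagonal entries $y_1^2/N$, $y_1^3/(2N)$ and $y_1^4/(6N)$. Any observable $G$ of the demagnetized state thus has mean
\begin{equation}
\av G=\int d\omega\,dq\,dg\int_0^\infty d\lambda\;\lambda\,\rho\,\Theta\,G,\qquad
\rho=\frac{12N^3}{y_1^9}\,\Pi(\alpha)\det A_\perp ,
\label{eq:KR}
\end{equation}
where $\rho=0$ beyond the range of $\lambda$. Both $\rho$ and the disorder $f(\omega;\lambda,g,q)$ are continuous down to $\lambda=0$.

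For each $C$ there is a function $\rho_1$ such that
\begin{equation}
C\rho(\omega;\lambda,g,q)\le\rho_1(\omega),\qquad\int d\omega\,\rho_1<\infty .
\label{eq:dom}
\end{equation}
Indeed, $K$ grows at most linearly in $|\alpha|$ and in a local norm of $f^\perp$ that has all moments. The density $\Pi$ absorbs all powers of $|\alpha|$ and still decays as a Gaussian in $Lu$ and in the $\alpha_{il}$ with $i\ne1$. Since $\lambda,|g|,|q|\le C$, we may also insert any power law decay in these three variables. In particular $K$ has all moments in the demagnetized state. Equation~(\ref{eq:g}) gives
\begin{equation}
\Theta\le\frac{C}{1+g^2/\lambda},
\label{eq:theta}
\end{equation}
so integration over $g$ yields a factor $\sqrt\lambda$, and $\av{\lambda^{-2}}<\infty$. We can now define the finite constants
\begin{equation}
a=\av{1/\lambda},\qquad\kappa=3\int d\omega\int_0^\infty dq\;q\,\big[\rho\,\Theta\big]_{\lambda=g=0}.
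\label{eq:ak}
\end{equation}

Clearly $a>0$. To see that $\kappa>0$, consider $f_i(z)=-kze^{-z^2}$ and $u=0$. Here $F(z)=kz(1-e^{-z^2})$, so $\lambda=g=0$ and $q=k$. There is no other equilibrium at zero field, because $v\cdot\Phi(v)>0$ for $v\ne0$. Now vary $(\omega,q)$ in a small neighborhood, keeping $\lambda=g=0$. By (iii) and compactness, all zeros of $\Phi$ stay close to $u$. They thus lie on the curve through $u$, where $F=qz^3+O(z^4)$, and so $u$ is the only zero. Since a demagnetized state exists, $\Theta=1$. The neighborhood has positive measure by (ii).

\subsection{Bounds on the nonlinear response}

Let $z[th]$ be the change of $m$ produced by the history $th$ in one sample. The law of $f$ is invariant under $f(z)\to-f(-z)$. Hence $M=0$ in the demagnetized state, $M[th]$ is odd in $h$, and
\begin{equation}
M[th]=a\,th_n+\av{R},\qquad R=\frac{z[th]-z[-th]}2-\frac{th_n}\lambda .
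\end{equation}

Consider first stiff samples. By Eq.~(\ref{eq:g}), on an interval $|z|\le\sqrt\lambda/C$ we have $|F''|\le C\sqrt\lambda$ and $F'\ge\lambda/2$. There
\[
|(F^{-1})'''|=\big|3(F'')^2/(F')^5-F'''/(F')^4\big|\le C\lambda^{-4}.
\]
If $\lambda\ge Ct^{2/3}$, with $C$ large enough, the wall stays in this interval and follows $z=F^{-1}(H)$ reversibly. The quadratic term cancels in $R$, so that
\begin{equation}
|R|\le Ct^3\lambda^{-4}\qquad(\lambda\ge Ct^{2/3}).
\label{eq:stiff}
\end{equation}

For a general sample let $z_+>0$ and $z_-<0$ be the points nearest to zero with $F(z_\pm)=\pm t$, putting $z_\pm=\pm r$ if there is none. Let $\ell=\max|z_\pm|$. Equation~(\ref{eq:flat}) gives $|F|\le t$ on $[z_-,z_+]$. Since all norms on cubic polynomials are equivalent, Eq.~(\ref{eq:F}) implies
\begin{equation}
\lambda s+|g|s^2+|q|s^3\le C(t+s^4)\qquad(0<s\le\ell).
\label{eq:poly}
\end{equation}
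Let $\mathcal B$ be the event that $r\le t^{1/4}$ or $\ell\ge t^{1/4}$. The first case has probability at most $t^{9/4}\av{r^{-9}}$. In the second, Eq.~(\ref{eq:poly}) gives $\lambda\le Ct^{3/4}$, $|g|\le Ct^{1/2}$ and $|q|\le Ct^{1/4}$. Its indicator is therefore at most
\[
C\,(1+\lambda t^{-3/4})^{-3}(1+g^2t^{-1})^{-1}(1+q^2t^{-1/2})^{-1}.
\]
By Eqs.~(\ref{eq:KR}) and (\ref{eq:dom}), $\mathcal B$ has probability $O(t^{3/2+1/2+1/4})=O(t^{9/4})$. The displacements $z[\pm th]$ have bounded moments of all orders by (iii), and $1/\lambda$ has a second moment. H\"older's inequality then gives
\begin{equation}
\av{|R|\,1_{\mathcal B}}=O(t^{17/8})=o(t^2).
\label{eq:big}
\end{equation}
Large avalanches are thus negligible at second order.

Outside $\mathcal B$ the wall stays on the curve between $z_-$ and $z_+$, and Eq.~(\ref{eq:poly}) gives $\ell\le C(t/|q|)^{1/3}$. We rescale
\[
\lambda=t^{2/3}\Lambda,\qquad g=t^{1/3}\Gamma .
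\]
Using Eq.~(\ref{eq:stiff}) for $\Lambda\ge C$ and $|R|\le\ell+t/\lambda$ otherwise, we obtain outside $\mathcal B$
\begin{equation}
t^{-1/3}|R|\le\frac{C\,(1+|q|^{-1/3})}{\Lambda(1+\Lambda)^3}.
\end{equation}
Now $\lambda\,d\lambda\,dg=t^{5/3}\Lambda\,d\Lambda\,d\Gamma$. By Eqs.~(\ref{eq:dom}) and (\ref{eq:theta}), the integrand of $t^{-2}\av{R\,1_{\mathcal B^c}}$ in the variables $(\omega,q,\Gamma,\Lambda)$ is bounded by
\begin{equation}
\rho_1(\omega)\,\frac{1+|q|^{-1/3}}{1+q^2}\;\frac{1}{(1+\Lambda)^3\,(1+\Gamma^2/\Lambda)} .
\label{eq:major}
\end{equation}
This function is integrable and independent of $t$. It remains to find the pointwise limit of the integrand.

\subsection{Selection near a cusp}

Fix $(\omega,q,\Gamma,\Lambda)$ with $q\neq0$. As $t\to0$, the disorder $f_t=f(\omega;t^{2/3}\Lambda,t^{1/3}\Gamma,q)$ tends to $f_0=f(\omega;0,0,q)$. The values $\alpha$ of $f_0$ do not depend on $f^\perp$, so Section~\ref{sec:generic} shows that $f_0$ is generic for almost every $(\omega,q)$. The rescaled force $t^{-1}F(t^{1/3}\zeta)$ converges locally in $C^1$ to
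\begin{equation}
P(\zeta)=\Lambda\zeta+\Gamma\zeta^2+q\zeta^3=q\xi^3-\epsilon\xi+x,\qquad\xi=\zeta+\frac\Gamma{3q}.
\end{equation}
This equation defines $\epsilon$ and $x$. We discard the null set $x=0$.

A zero of $P$ can satisfy Eq.~(\ref{eq:flat}) only if $q>0$. If also $\epsilon>0$, then $P$ has a local maximum followed by a local minimum, and their values add up to $2x$. Equation~(\ref{eq:flat}) requires $x\ge0$ for a zero to the left of the minimum, and $x\le0$ for a zero to the right of the maximum. For either sign of $\epsilon$, the only candidate is therefore the unique zero with $\xi x<0$. We call it the \emph{selected} zero. It is simple.

We claim that, for small $t$, $u$ is demagnetized for $f_t$ if and only if three conditions hold: $u$ is demagnetized for $f_0$, $q>0$, and $\zeta=0$ is the selected zero.

If $u$ is demagnetized along a sequence $t\to0$, the three conditions follow by passing to the limit in Eqs.~(\ref{eq:dem}) and (\ref{eq:flat}).

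Conversely, assume the three conditions. For $f_0$ we have $F=qz^3+O(z^4)$, so the tips of $u$ converge to $u$ by Eq.~(\ref{eq:sweep}). By Section~\ref{sec:unique}, $u$ is the only demagnetized state of $f_0$. Any demagnetized state of $f_t$ thus tends to $u$, and eventually lies on the curve through $u$, at a zero $z_t\to0$ of $F$. Equation~(\ref{eq:F}) gives $z_t=O(t^{1/3})$. Every limit point of $t^{-1/3}z_t$ is a zero of $P$ obeying Eq.~(\ref{eq:flat}), and hence equals $0$. Since this zero is simple, $z_t=0$ for small $t$. This proves the claim.

By Eq.~(\ref{eq:sweep}), $t^{-1/3}z[\pm th]$ converges to the displacement $Z[\pm h]$ of a particle with force $H-P$. We only have to exclude the null set on which some $\pm h_j$ is a critical value of $P$. The convergence also holds when $h$ depends on $t$ and has a limit, which gives the uniformity in $h$.

At fixed $q>0$, the pairs $(\Lambda,\Gamma)$ for which $\zeta=0$ is selected correspond one to one to the pairs $(x,\epsilon)$ with $x\ne0$. In terms of the selected zero,
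\[
\Lambda=3q\xi^2-\epsilon,\qquad\Gamma=3q\xi,\qquad x=\epsilon\xi-q\xi^3,
\]
so that $\Lambda\,d\Lambda\,d\Gamma=3q\,dx\,d\epsilon$. Scaling $\xi$ by $q^{-1/3}$ and $\epsilon$ by $q^{1/3}$ removes $q$ from $P$ and leaves a displacement times $d\epsilon$ unchanged. Dominated convergence and Eq.~(\ref{eq:big}) now give
\begin{equation}
\lim_{t\to0}\frac{\av R}{t^2}=\kappa\int d\epsilon\int dx\,\Big[\frac{Z[h]-Z[-h]}2-\frac{h_n}\Lambda\Big]_{q=1},
\label{eq:limit}
\end{equation}
where the integral converges absolutely.

The same argument applies to the indicator of a loop of nonzero area. It vanishes for $\Lambda\ge C$, and $\mathcal B$ has probability $o(t^{5/3})$. In the limit it selects the cubics whose two critical values lie in $(-1,1)$, a set of positive measure. This proves the last assertion of the theorem.

\subsection{Response of the cubic}

We evaluate Eq.~(\ref{eq:limit}) at fixed $\epsilon$, integrating over $|x|\le X$ with $X\to\infty$. The reflection $x\to-x$ exchanges $Z[h]$ and $-Z[-h]$, so we may use the integrand $Z[h]-h_n/\Lambda$.

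Let $\xi_\epsilon(s)$ be the root of $\xi^3-\epsilon\xi=s$ that has the sign of $s$. This function is odd, jumps by $2\sqrt{\epsilon_+}$ at $s=0$, and has a derivative that vanishes at infinity. The particle starts at $\xi_\epsilon(-x)$, where $1/\Lambda=\xi_\epsilon'(-x)$. If it ended at $\xi_\epsilon(h_n-x)$, the integral over $x$ would be
\begin{equation}
\int_{X-h_n}^{X+h_n}\xi_\epsilon(s)\,ds-h_n\big[2\xi_\epsilon(X)-2\sqrt{\epsilon_+}\big]\ \longrightarrow\ 2h_n\sqrt{\epsilon_+}.
\label{eq:eq}
\end{equation}
For $\epsilon\le0$ it does end there, and the contribution is zero.

For $\epsilon>0$ two stable branches coexist when $|H-x|<w$, where $w=2(\epsilon/3)^{3/2}$. Initially the particle is on the upper branch exactly when $x<0$. The field $h_j$ forces it up if $x<h_j-w$ and down if $x>h_j+w$. It therefore ends on the upper branch exactly when $x<x_n(w)$, whereas $\xi_\epsilon(h_n-x)$ is on that branch when $x<h_n$.

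At $H-x=w\sin3\theta$ the outer roots are $2\sqrt{\epsilon/3}\,\sin(\theta\pm\pi/3)$. Their distance is $2\sqrt\epsilon\cos\theta=2\sqrt\epsilon\,\psi'((H-x)/w)$. The correction to Eq.~(\ref{eq:eq}) is thus
\[
-2\sqrt\epsilon\int_{x_n(w)}^{h_n}\psi'\Big(\frac{h_n-x}w\Big)dx=-2\sqrt\epsilon\;w\,\psi\Big(\frac{h_n-x_n(w)}w\Big).
\]
We add the two terms and use $2\sqrt\epsilon\,d\epsilon=2\sqrt3\,dw$. The double integral in Eq.~(\ref{eq:limit}) becomes $I[h]$, and the theorem is proved.

\section{Experimental comparison and conclusions}

We report no new measurements or simulations, but the theorem can be compared with the observations of Ref.~\cite{ZMD}. There an amorphous ribbon and a single simulated wall both responded reversibly up to a first jump, while averaging the simulated wall over the disorder gave apparently parabolic loops. This agrees qualitatively with our result. At small amplitude only a fraction of order $H_m^{5/3}$ of the walls is hysteretic, and each of them jumps by an amount of order $H_m^{1/3}$. The Rayleigh exponent is the sum of these two exponents.

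The shape of the loop opening is a poor test of the new law, since $W/(M_rH_m)$ is within one percent of its parabolic value. A better test is to extract $b$ twice, from the slope of $M_m/H_m$, where $M_m$ is the peak magnetization, and from $3W/(4H_m^3)$. By Eq.~(\ref{eq:ratio}) the second estimate should be $0.914$ times the first.

This ratio is not changed by a mean field. Suppose that each wall in a large assembly of demagnetized walls feels the field $H+\nu M$, with $\nu a<1$. Since $I$ is continuous and homogeneous of degree two, substitution in Eq.~(\ref{eq:law}) shows that a response $M=O(t)$ keeps the same form. The constants become $a/(1-\nu a)$ and $\kappa/(1-\nu a)^3$.

The theorem concerns the limit of small field at fixed wall size. Our error bounds are not uniform in $N$, so we have not treated a single infinite wall, nor proved the collective pinning estimates of $a$ and $b$ in Ref.~\cite{ZMD}. The proof also uses $k>0$ and smooth Gaussian disorder. It does not apply to the polygonal or Brownian forces of Refs.~\cite{NEE,BER}.

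In conclusion, we have derived the low field hysteresis of a flexible domain wall from its microscopic dynamics. As in the Rayleigh law, two material constants determine the response to every small field history. For smooth pinning, however, the law they enter is Eq.~(\ref{eq:law}), and the loss coefficient is $9/(6+2\ln2)$ rather than $4/3$.

\end{document}
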